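\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\n}{\boldsymbol{n}}
\newcommand{\m}{\boldsymbol{m}}
\newcommand{\e}{\boldsymbol{e}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\bfP}{\boldsymbol{P}}
\newcommand{\On}{\mathcal{O}_{\n}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rise}[2]{(#1)_{#2\uparrow}}

\title{Sampling formulae for general finite-alleles models of mutation\\ with any number of observed alleles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
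\maketitle

\begin{abstract}
Likelihood methods in population genetics rest on the probability of a sample under the coalescent. With finitely many alleles, this probability has a classical closed form if mutation is parent-independent. For general mutation models, its leading term at low mutation rates has been known for samples with at most three distinct alleles, and with four if mutation is reversible. In this paper, the leading term is obtained for every sample and every irreducible mutation matrix. The formula is a combination of nested harmonic sums, and for a fixed number of alleles it can be evaluated with a number of operations linear in the sample size. All higher order terms are also found. It is then shown that, at every positive mutation rate, the exact sampling probability fails to be holonomic unless mutation is parent-independent. Hence no other model has an exact formula of hypergeometric type.
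\end{abstract}

\section{Introduction}

Inference from genetic data requires the probability that a model of evolution assigns to an observed sample. Under Kingman's coalescent \cite{Kin}, this probability satisfies a linear recursion, but the recursion has been solved only for special mutation mechanisms. The infinite-alleles model leads to the Ewens sampling formula \cite{Ewe72}, and the finite-alleles parent-independent mutation (PIM) model leads to Wright's formula \cite{Wri}. Models of DNA substitution are usually not parent-independent, and the existence of an exact closed-form formula for them is a long-standing question; see \cite[Section 1]{BKS}.

Since per-base mutation rates are small, one may instead expand the probability $q(\n)$ of a sample $\n$ in the mutation rate $\theta$. Let $\On$ be the set of observed alleles and $\bfP$ the mutation transition matrix. The expansion begins with
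\begin{equation}\label{eq:lead}
q(\n)=\theta^{\kappa}Q(\n)+O(\theta^{\kappa+1}),\qquad Q(\n)>0,
\end{equation}
where $\kappa=|\On|-1$ if the restriction of $\bfP$ to $\On$ is irreducible. Jenkins and Song \cite{JS} found $Q(\n)$ for $|\On|\le3$. Bhaskar, Kamm and Song \cite{BKS}, whose work is the closest to ours, wrote $Q(\n)$ as a sum over rooted trees on $\On$, weighted by the probabilities of these trees in an urn process. They evaluated the sum for $|\On|\le3$ when the restriction of $\bfP$ to $\On$ is irreducible, and for $|\On|=4$ when that restriction is also reversible. Later work has treated the whole distribution to first order in $\theta$ \cite{BT,SH,BG}, three alleles in a population of variable size \cite{JMS}, and large samples at fixed $\theta$ \cite{FH}. To our knowledge, the range of the formulas in \cite{BKS} has not been extended.

In this paper, we find $Q(\n)$ for any number of observed alleles. We assume neither reversibility nor irreducibility on $\On$, so the ancestry of the sample may be forced to pass through unobserved alleles. The formula is built from one family of nested harmonic sums, which does not depend on $\bfP$. For four alleles, it reduces to harmonic numbers and one further sum, and we prove that this sum cannot be eliminated. Our method is a change of variables that turns the sampling recursion into a second order difference equation in one auxiliary index. It yields every Taylor coefficient of $q(\n)$, and hence a series for $q(\n)$ that converges for all $\theta>0$.

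It is natural to ask whether this series can be summed in closed form. We give a negative answer within the class of holonomic sequences, which contains Wright's formula and all finite multiple sums of proper hypergeometric terms \cite{WZ}. For every $\theta>0$ and every irreducible $\bfP$ that is not parent-independent, $q$ lies outside this class.

Our formulas also reduce the cost of computation. For a sample of size $n$ with $n_i$ copies of allele $i$, the recursion for $Q(\n)$ in \cite{BKS} runs through at least $\prod_{i\in\On}n_i$ configurations. For a fixed number of alleles, our formula takes $O(n)$ arithmetic operations.

Section~\ref{sec:model} fixes the notation, and Section~\ref{sec:results} states the main results. They are proved in Section~\ref{sec:proofs}. In Section~\ref{sec:accuracy}, we determine the order of the relative error in \eqref{eq:lead}, uniformly over samples, when all mutations are possible. Three auxiliary facts are collected in the Appendix.

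\section{Model and notation}\label{sec:model}

We work with Kingman's coalescent on the allele set $[K]=\{1,\dots,K\}$, where $K\ge2$. Each lineage mutates at rate $\theta/2$, and a mutation changes allele $j$ into allele $i$ with probability $P_{ji}$. Throughout, $\bfP$ is irreducible with stationary distribution $(\pi_1,\dots,\pi_K)$, and $A_{ji}=P_{ji}-\delta_{ji}$. We call $\bfP$ \emph{parent-independent} if, for each $j$, the entries $P_{ij}$ with $i\ne j$ are all equal. Up to mutations that do not change the allele, this is the usual PIM model.

\begin{definition}[$\n$, $q$ and $p$, samples and their probabilities]
A sample configuration is a nonzero vector $\n\in\mathbb Z_{\ge0}^K$ of allele counts. Its size is written with the same letter in ordinary type, so $n=\sum_in_i$. We put $\On=\{i:n_i>0\}$, and $\e_i$ is the $i$th unit vector. The stationary probability of one ordered sample with configuration $\n$ is $q(\n)$, and that of the configuration is
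\[
p(\n)=\frac{n!}{\prod_in_i!}\,q(\n).
\]
The coefficient of $\theta^k$ in the Taylor series of $p(\n)$ at $\theta=0$ is denoted by $p_k(\n)$.
\end{definition}

These probabilities are determined by $p(\e_i)=\pi_i$ and the standard recursion \cite{GT}
\begin{equation}\label{eq:rec}
(n-1+\theta)p(\n)=\sum_{i\in\On}(n_i-1)p(\n-\e_i)+\theta\sum_{i\in\On}\sum_{j\in[K]}P_{ji}\frac{n_j+1-\delta_{ij}}{n}\,p(\n-\e_i+\e_j)
\end{equation}
for $n\ge2$. In particular, $p_0(n\e_i)=\pi_i$, and $p_0(\n)=0$ if $|\On|>1$.

We write $x_+=\max(x,0)$, $\rise{x}{k}=x(x+1)\cdots(x+k-1)$ and $H_k=\sum_{i=1}^k1/i$, with $H_0=0$. The central second difference is $\Delta f(l)=f(l+1)-2f(l)+f(l-1)$, and its coefficients are $\chi(0)=-2$ and $\chi(\pm1)=1$. As in \cite{BKS}, we put
\[
\Lambda(\n)=\frac{\prod_{i\in\On}(n_i-1)!}{(n-1)!}.
\]

\begin{definition}[$\omega$, nested harmonic sums]
For integers $1\le l,l'<N$, let
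\[
G_N(l,l')=\frac1N\min\Big\{\frac{l}{l'},\frac{N-l}{N-l'}\Big\},
\]
and let $G_N(l,l')=0$ for all other integers $l,l'$. For $k\ge1$ and integers $1\le N_0<N_1\le\dots\le N_k$, define
\begin{equation}\label{eq:omega}
\omega(N_0,\dots,N_k)=\sum_{l_1=1}^{N_1-1}\cdots\sum_{l_{k-1}=1}^{N_{k-1}-1}\frac1{N_k-l_{k-1}}\prod_{r=1}^{k-1}G_{N_r}(l_r,l_{r-1}),\qquad l_0=N_0.
\end{equation}
\end{definition}

Up to normalization, $G_N$ is the classical Green function of the neutral two-allele Moran model \cite{Ewe04}. The first two members of the family are
\begin{equation}\label{eq:omega2}
\omega(l,n)=\frac1{n-l},\qquad
\omega(l,M,n)=\frac{g(l)-g(M)}{M-l},\quad\text{where } g(l)=\frac{n-l}{l}(H_n-H_{n-l}).
\end{equation}
In general, $\omega$ is a multiple harmonic series with $k-1$ indices:
\begin{equation}\label{eq:series}
\omega(N_0,\dots,N_k)=\sum_{u_1>\dots>u_{k-1}>u_k=N_k}\frac1{u_1-N_0}\prod_{r=1}^{k-1}\frac{u_r-u_{r+1}}{u_r(u_r-N_r)}.
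\end{equation}
Both statements are proved in Fact~\ref{fact:omega}. The matrix $G_N$ can be applied to a vector by forming two running sums, because
\[
\sum_{l'}G_N(l,l')f(l')=\frac{N-l}N\sum_{1\le l'\le l}\frac{f(l')}{N-l'}+\frac lN\sum_{l<l'<N}\frac{f(l')}{l'}.
\]
Thus \eqref{eq:omega} can be evaluated exactly in $O(kN_k)$ arithmetic operations.

\begin{definition}[$T$ and $\kappa$, ranked trees]
A \emph{ranked tree} $T$ for $\n$ with $k$ edges consists of a sequence of distinct alleles $i_0,\dots,i_k$ that includes all of $\On$, together with a parent $j_r\in\{i_0,\dots,i_{r-1}\}$ for each $i_r$ with $r\ge1$. Its weight is
\[
f_{\bfP}(T)=\pi_{i_0}\prod_{r=1}^kP_{j_ri_r}.
\]
We let $\kappa(\n)$ be the smallest number of edges in a ranked tree for $\n$ of positive weight.
\end{definition}

The weight is the one used in \cite{BKS}, but our trees are ordered by age and may contain unobserved alleles. Irreducibility gives $|\On|-1\le\kappa(\n)\le K-1$. The lower bound is attained if the restriction of $\bfP$ to $\On$ is irreducible.

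\begin{definition}[Holonomic sequences]
A sequence is \emph{holonomic} if it satisfies a nontrivial linear recurrence with coefficients polynomial in the index. Equivalently, its generating function satisfies a nontrivial linear differential equation with polynomial coefficients. An array indexed by $\mathbb Z_{\ge0}^K$ is holonomic if the partial derivatives of all orders of its generating function span a finite-dimensional space over the field of rational functions.
\end{definition}

\section{A summary of results for $Q(\n)$ and $q(\n)$}\label{sec:results}

If $\n=n\e_i$, then $\kappa(\n)=0$ and $Q(\n)=\pi_i$. Suppose now that $|\On|\ge2$, and let $T$ be a ranked tree for $\n$ with $k$ edges. Put $\eps_1=0$, and choose $\eps=(\eps_2,\dots,\eps_k)\in\{-1,0,1\}^{k-1}$. Starting from $\m^{(k)}=\n$, repeatedly delete the youngest allele and shift the count of its parent:
\[
\m^{(r-1)}=\m^{(r)}-m^{(r)}_{i_r}\e_{i_r}+\eps_r\e_{j_r},\qquad r=k,\dots,1.
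\]
Call $\eps$ \emph{admissible} if $m^{(r)}_{i_r}\ge1$ and $m^{(r-1)}_{j_r}\ge1$ for $1\le r\le k$. Recalling that $m^{(r)}$ is the size of $\m^{(r)}$, we define
\begin{equation}\label{eq:w}
w_T(\n)=\sum_{\eps\text{ admissible}}\omega\big(m^{(0)},\dots,m^{(k)}\big)\prod_{r=2}^k\chi(\eps_r)\,m^{(r-1)}_{j_r}.
\end{equation}
This sum has at most $3^{k-1}$ terms and does not involve $\bfP$.

\begin{theorem}\label{thm:lead}
For every irreducible $\bfP$ and every sample with $|\On|\ge2$, the expansion \eqref{eq:lead} holds with $\kappa=\kappa(\n)$ and
\[
Q(\n)=\frac{\prod_in_i!}{n!}\sum_Tf_{\bfP}(T)\,w_T(\n)>0,
\]
where $T$ runs over the ranked trees for $\n$ with $\kappa(\n)$ edges. For fixed $K$, this formula can be evaluated in $O(n)$ arithmetic operations.
\end{theorem}

We next write out the case of four observed alleles. Hold $n$ fixed, and let $g$ be as in \eqref{eq:omega2}. For positive integers $x,y,z$, with $N=x+y$ and $M=x+y+z\le n$, put
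\begin{align*}
J(x,y,z)&=\sum_{l=1}^N\frac{H_{n-l}-H_{n-M}}{M-l},\\
U(x,y,z)&=x\,[g(N)-g(M)]-\frac{xz}{y+z}\,[g(x)-g(M)],\\
W(x,y,z)&=\frac{xy}{N-1}\,[g(N)-g(M)]-\frac{2xyz}{N^2-1}\Big[1-g(N)+g(M)-\frac{n-M}{N}J(x,y,z)\Big].
\end{align*}
We set $U=W=0$ if one of the arguments is zero.

\begin{corollary}\label{cor:four}
Suppose that $|\On|=4$ and $\kappa(\n)=3$, as is the case if the restriction of $\bfP$ to $\On$ is irreducible. Then, whether or not $\bfP$ is reversible,
\[
Q(\n)=\Lambda(\n)\sum_{\substack{a,b,c,d\in\On\\ \text{\rm distinct}}}\ \sum_{h\in\{a,b,c\}}\frac{n_hn_d}{n}\,\pi_aP_{ab}P_{hd}\big[P_{ac}\,\Delta_hU+(P_{bc}-P_{ac})\,\Delta_hW\big].
\]
Here $\Delta_h$ is the second difference at $(x,y,z)=(n_a,n_b,n_c)$ in the argument belonging to allele $h$, taken with $n$ fixed.
\end{corollary}

In all cases solved in \cite{BKS}, the ratio $Q(\n)/\Lambda(\n)$ is a \emph{harmonic expression}. By this we mean a polynomial in finitely many harmonic numbers $H_{n_S+r}$, where $n_S=\sum_{i\in S}n_i$, $\varnothing\ne S\subseteq\On$ and $r\in\mathbb Z$, whose coefficients are rational functions of the counts. Such expressions do not suffice in general.

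\begin{proposition}\label{prop:dilog}
The coefficient of $\Lambda(\n)\pi_aP_{ab}P_{bc}P_{cd}$ in Corollary~\ref{cor:four} is not a harmonic expression.
\end{proposition}

For example, if five alleles mutate in one direction around a cycle and four are observed, then this coefficient equals $5Q(\n)/\Lambda(\n)$.

Theorem~\ref{thm:lead} is a consequence of the following formula for all orders.

\begin{theorem}\label{thm:all}
For every irreducible $\bfP$, every sample $\n$ and every $k\ge1$,
\begin{equation}\label{eq:all}
p_k(\n)=\sum\pi_{j_1}A_{j_1i_1}\,\omega\big(m^{(0)},\dots,m^{(k)}\big)\prod_{r=2}^k\chi(\eps_r)\,m^{(r-1)}_{j_r}A_{j_ri_r}.
\end{equation}
The sum is finite. It runs over alleles $i_1,j_1,\dots,i_k,j_k\in[K]$, positive integers $t_0,\dots,t_k$, and $\eps_2,\dots,\eps_k\in\{-1,0,1\}$, with $\eps_1=0$, such that the configurations
\[
\m^{(0)}=t_0\e_{j_1},\qquad \m^{(r)}=\m^{(r-1)}-\eps_r\e_{j_r}+t_r\e_{i_r}
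\]
satisfy $m^{(r-1)}_{j_r}\ge1$ for $1\le r\le k$ and $\m^{(k)}=\n$. The Taylor series converges for $|\theta|<1/2$, and for every $\theta>0$,
\begin{equation}\label{eq:euler}
p(\n)=p_0(\n)+\sum_{r=1}^\infty\Big(\frac{\theta}{1+\theta}\Big)^r\sum_{k=1}^r\binom{r-1}{k-1}p_k(\n).
\end{equation}
\end{theorem}

Taking $k=1$ gives $p_1(n\e_a)=\pi_aA_{aa}H_{n-1}$ and $p_1(n_a\e_a+n_b\e_b)=\pi_aP_{ab}/n_b+\pi_bP_{ba}/n_a$, in agreement with \cite[Theorem 1]{BG}. The next result concerns exact formulas.

\begin{theorem}\label{thm:nonhol}
Fix an irreducible $\bfP$, a mutation rate $\theta>0$ and an allele $j$. Let $\alpha_n$ be the probability that $j$ is absent from a sample of size $n$. Then $(\alpha_n)$ is holonomic if and only if the entries $P_{ij}$ with $i\ne j$ are all equal. Consequently, if $\bfP$ is not parent-independent, then neither $p$ nor $q$ is holonomic.
\end{theorem}

Thus, outside the PIM case, $q(\n)$ cannot be written as a finite sum of proper hypergeometric terms with a fixed number of summation indices, even at one special value of $\theta$. The theorem makes no assertion about expressions outside the holonomic class.

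\section{Proofs of the main results}\label{sec:proofs}

We first recall an urn description of the sample, which supplies the positivity and analyticity that we need. We then transform \eqref{eq:rec} and solve it order by order. Finally, we return to the urn to prove Theorem~\ref{thm:nonhol}.

\subsection{A forward urn process}\label{sec:urn}

The following construction is standard; see, for example, \cite{SD}. It runs forward in time, unlike the urn of \cite{BKS}. Begin with one ball, which has allele $i$ with probability $\pi_i$. At stage $m\ge2$, duplicate a uniformly chosen ball. Then perform $k$ mutations with probability $(1-\mu_m)\mu_m^k$, where
\[
\mu_m=\frac{\theta}{m-1+\theta}.
\]
Each mutation picks a ball uniformly and resamples its allele according to $\bfP$. Let $\bZ_m$ be the configuration at the end of stage $m$.

Let $\mathsf S_m$ and $\mathsf M_m$ be the stochastic matrices describing the duplication and one mutation at stage $m$. Let $\mathsf p_m$ be the row vector of the probabilities $p(\m)$ for samples of size $m$. Recursion \eqref{eq:rec} says that $\mathsf p_m=(1-\mu_m)\mathsf p_{m-1}\mathsf S_m+\mu_m\mathsf p_m\mathsf M_m$, so
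\begin{equation}\label{eq:urn}
\mathsf p_m=(1-\mu_m)\,\mathsf p_{m-1}\mathsf S_m\sum_{k\ge0}\mu_m^k\mathsf M_m^k.
\end{equation}
Hence $\bbP(\bZ_n=\n)=p(\n)$. Since $\mathsf M_n$ is irreducible, $p(\n)>0$ for all $\n$ and all $\theta>0$. Moreover, $|\mu_m|<1$ for all $m\ge2$ whenever $\operatorname{Re}\theta>-1/2$. By \eqref{eq:urn}, $p(\n)$ is analytic in this half-plane.

\subsection{A transformed recursion}

Write $\by^{\m}=\prod_iy_i^{m_i}$, and let $F_m(\by)=m^{-1}\sum p(\m)\by^{\m}$, where the sum is over configurations of size $m$. Introduce the operators
\[
E=\sum_iy_i^2\frac{\partial}{\partial y_i},\qquad V=\sum_{i,j}A_{ji}\,y_i\frac{\partial}{\partial y_j}.
\]
Multiplying \eqref{eq:rec} by $\by^{\n}$ and summing over configurations of size $m$ gives
\begin{equation}\label{eq:F}
m(m-1)F_m-(m-1)EF_{m-1}=\theta\,VF_m,\qquad m\ge2.
\end{equation}

Now substitute $y_i=s_i/(1-s_i)$, and regard each $F_m(\by)$ as a formal power series in $\bs$. The coefficient of $\bs^{\n}$ in a series $\psi$ is denoted by $\psi(\n)$. In the new variables,
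\begin{equation}\label{eq:V}
V=\sum_{i,j}A_{ji}\,\frac{s_i}{1-s_i}\,(1-s_j)^2\frac{\partial}{\partial s_j}.
\end{equation}
The operator $D=\sum_is_i\,\partial/\partial s_i$ multiplies $\bs^{\n}$ by $n$. It also equals $\sum_iy_i(1+y_i)\,\partial/\partial y_i$, and therefore
\begin{equation}\label{eq:E}
EF_m=DF_m-mF_m.
\end{equation}
Define $\psi_0=F_1(\by)$ and
\[
\psi_l=\sum_{m>l}(-1)^{m-l-1}\binom{m-2}{l-1}F_m(\by),\qquad l\ge1.
\]
The series $F_m(\by)$ equals $F_m(\bs)$ plus terms of degree greater than $m$. So $\psi_l$ is well defined, and
\begin{equation}\label{eq:bdry}
\psi_0(\n)=p_0(\n),\qquad\psi_{n-1}(\n)=\frac{p(\n)}n,\qquad\psi_l(\n)=0\quad\text{for }l\ge n.
\end{equation}

\begin{proposition}\label{prop:psi}
For every configuration $\n$ and every $l\ge1$,
\begin{equation}\label{eq:psi}
\psi_l(\n)=\Big(1-\frac ln\Big)_+p_0(\n)+\theta\sum_{l'=1}^{n-1}G_n(l,l')\,(V\psi_{l'})(\n).
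\end{equation}
\end{proposition}

\begin{proof}
With an auxiliary variable $u$, put
\[
\Psi=\sum_{m\ge2}(u-1)^{m-2}F_m=\sum_{l\ge1}\psi_lu^{l-1},\qquad
\Phi=\sum_{m\ge1}(u-1)^mF_m=(u-1)^2\Psi+(u-1)\psi_0.
\]
These are power series in $\bs$ whose coefficients are polynomials in $u$. For every $l\ge1$, the coefficient of $u^l$ in $\Phi$ is $\psi_{l+1}-2\psi_l+\psi_{l-1}$.

Multiply \eqref{eq:F} by $(u-1)^{m-2}$ and sum over $m\ge2$. With primes denoting derivatives in $u$, the first term sums to $\Phi''$. By \eqref{eq:E}, the subtracted term sums to
\[
\sum_{m\ge1}m(u-1)^{m-1}(D-m)F_m=D\Phi'-\Phi'-(u-1)\Phi''.
\]
We obtain $u\Phi''+\Phi'-D\Phi'=\theta V\Psi$. The coefficient of $u^{l-1}\bs^{\n}$ in this identity is
\[
l(n-l)\big[2\psi_l(\n)-\psi_{l-1}(\n)-\psi_{l+1}(\n)\big]=\theta\,(V\psi_l)(\n).
\]
Solving on $0\le l\le n$ by Fact~\ref{fact:green}(a), with the boundary values in \eqref{eq:bdry}, gives \eqref{eq:psi} for $l<n$. For $l\ge n$, both sides vanish.
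\end{proof}

\subsection{Proof of Theorem~\ref{thm:all} (all orders)}

Let $\psi_l^{(k)}$ be the coefficient of $\theta^k$ in $\psi_l$. The operator $V$ does not lower degrees, so each instance of \eqref{eq:psi} involves finitely many coefficients, all analytic at $\theta=0$. Comparing powers of $\theta$ yields
\begin{equation}\label{eq:iter}
\psi^{(0)}_l=\sum_j\pi_j\sum_{m>l}\Big(1-\frac lm\Big)s_j^m,\qquad
\psi^{(k)}_l(\n)=\sum_{l'}G_n(l,l')\,\big(V\psi^{(k-1)}_{l'}\big)(\n).
\end{equation}
Since $(1-s)^2\sum_{m>l}(m-l)s^{m-1}=s^l$, formula \eqref{eq:V} gives
\begin{equation}\label{eq:first}
V\psi^{(0)}_l=\sum_{i,j}\pi_jA_{ji}\sum_{t\ge1}\bs^{\,l\e_j+t\e_i}.
\end{equation}
On a general monomial, the same formula gives
\begin{equation}\label{eq:later}
V\bs^{\m}=\sum_{i}\sum_{j:\,m_j\ge1}m_jA_{ji}\sum_{\eps=-1}^1\chi(\eps)\sum_{t\ge1}\bs^{\,\m-\eps\e_j+t\e_i}.
\end{equation}
We iterate \eqref{eq:iter}, using \eqref{eq:first} at the first step and \eqref{eq:later} at every later step. By induction on $k$, the value $\psi^{(k)}_{l_k}(\n)$ is the right-hand side of \eqref{eq:all} with $\omega$ replaced by
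\[
\sum_{l_1,\dots,l_{k-1}}\ \prod_{r=1}^kG_{m^{(r)}}(l_r,l_{r-1}),\qquad l_0=t_0=m^{(0)}.
\]
Here $m^{(r)}-m^{(r-1)}=t_r-\eps_r$. Hence $1\le m^{(0)}<m^{(1)}\le\dots\le m^{(k)}=n$, and the sum in \eqref{eq:all} is finite. By \eqref{eq:bdry}, we have $p_k(\n)=n\psi^{(k)}_{n-1}(\n)$. Since $nG_n(n-1,l)=1/(n-l)$ for $1\le l<n$, this proves \eqref{eq:all}.

Convergence for $|\theta|<1/2$ follows from the analyticity shown in Section~\ref{sec:urn}. The map $\theta\mapsto z=\theta/(1+\theta)$ sends the half-plane $\operatorname{Re}\theta>-1/2$ conformally onto the unit disc. Thus the Taylor series of $p(\n)$ in $z$ converges for $|z|<1$. Its coefficients are found by substituting $\theta^k=\sum_{r\ge k}\binom{r-1}{k-1}z^r$, and this gives \eqref{eq:euler}.\qed

\subsection{Proof of Theorem~\ref{thm:lead} (the leading term)}

Consider a nonzero term of \eqref{eq:all}, and put $i_0=j_1$. By induction on $r$, the condition $m^{(r-1)}_{j_r}\ge1$ implies that $j_r\in\{i_0,\dots,i_{r-1}\}$ and that $\m^{(r)}$ is supported on $\{i_0,\dots,i_r\}$. If $i_r$ has not appeared earlier in the sequence, then $i_r\ne j_r$, and so $P_{j_ri_r}=A_{j_ri_r}>0$. Keeping only the first appearance of each allele therefore produces a ranked tree for $\n$ of positive weight.

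It follows that $p_k(\n)=0$ for $k<\kappa(\n)$. It also follows that, for $k=\kappa(\n)$, the alleles $i_0,\dots,i_k$ are distinct in every nonzero term. In that case $t_r=m^{(r)}_{i_r}$ for all $r$. So the term is determined by a ranked tree and an admissible $\eps$, and every such pair gives a term of \eqref{eq:all}. Comparing with \eqref{eq:w}, we get
\[
p_{\kappa(\n)}(\n)=\sum_Tf_{\bfP}(T)\,w_T(\n).
\]

To see that this number is positive, fix a ranked tree of positive weight with $k=\kappa(\n)$ edges. Let $v_r$ be $n_{i_r}$ plus the number of children of $i_r$. By minimality, the tree has no unobserved leaf, and an unobserved root has at least two children. Hence $v_0\ge2$ and $v_r\ge1$ for all $r$. Start the urn with allele $i_0$, and duplicate until there are $v_0$ balls. For $r=1,\dots,k$, mutate one ball from $j_r$ to $i_r$, and then duplicate balls of allele $i_r$ until there are $v_r$ of them. This history ends at $\n$. As $\theta\to0$, its probability is asymptotic to a positive multiple of $\theta^k$, so $p_k(\n)>0$.

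Finally, the number of pairs $(T,\eps)$ is bounded in terms of $K$, and each value of $\omega$ takes $O(Kn)$ operations.\qed

\subsection{Proofs of Corollary~\ref{cor:four} and Proposition~\ref{prop:dilog} ($|\On|=4$)}

\begin{proof}[Proof of Corollary~\ref{cor:four}]
Consider a ranked tree with vertices $a,b,c,d$, in that order, and let $h$ be the parent of $d$. Fix $\eps_3$ with $n_h+\eps_3\ge1$, and let $x,y,z$ be the counts of $a,b,c$ in $\m^{(2)}$. According as the parent of $c$ is $a$ or $b$, the sum over $\eps_2$ in \eqref{eq:w} is
\[
B_a=\sum_{\eps=-1}^1\chi(\eps)(x+\eps)\,\omega(x+\eps,N+\eps,M,n)\quad\text{or}\quad
B_b=\sum_{\eps=-1}^1\chi(\eps)(y+\eps)\,\omega(x,N+\eps,M,n),
\]
where terms with a zero prefactor are omitted.

Put $\eta(l)=\omega(l,M,n)$, so that $\omega(x,N,M,n)=\sum_lG_N(l,x)\eta(l)$. For $l\ge1$,
\[
xy\,G_N(l,x)=x\Big(1-\frac lN\Big)_+-(x-l)_+=(N-l)_+-(x-l)_+-y\Big(1-\frac lN\Big)_+,
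\]
and this remains true if one of $x,y$ is zero. The second difference of $(1-l/N)_+$ in $N$ is $\delta_{lN}/(N-1)-2l/(N^3-N)$ for $l\le N$, and zero for $l>N$. Taking the second difference of the first expression in $y$, and of the second expression in $x$, we find
\[
B_b=\frac{\eta(N)}{N-1}-\frac2{N^3-N}\sum_{l=1}^Nl\,\eta(l),\qquad B_a=\frac{\eta(N)-\eta(x)}y-B_b.
\]
By \eqref{eq:omega2},
\[
l\,\eta(l)=H_n-H_{n-l}+g(M)-(n-M)\frac{H_{n-l}-H_{n-M}}{M-l}.
\]
Also, $\sum_{l=1}^N(H_n-H_{n-l})=\sum_{u=0}^{N-1}(N-u)/(n-u)=N(1-g(N))$. Hence $xyzB_b=W$ and $xyzB_a=U-W$.

The remaining sum over $\eps_3$ carries the factor $\chi(\eps_3)(n_h+\eps_3)$. It gives
\[
w_T(\n)=\frac{n_h}{n_an_bn_c}\Delta_h(U-W)\qquad\text{or}\qquad w_T(\n)=\frac{n_h}{n_an_bn_c}\Delta_hW
\]
in the two cases. Since $\prod_in_i!/n!=\Lambda(\n)n_an_bn_cn_d/n$, the result follows from Theorem~\ref{thm:lead}.
\end{proof}

As an illustration, let all four counts be one. Then $W(1,1,1)=1/108$ and $W(1,1,2)=1/36$, so the path $a\to b\to c\to d$ has coefficient $\frac14(\frac1{36}-\frac2{108})=\frac1{432}$. This agrees with its probability $\frac1{12}\cdot\frac12\cdot\frac16\cdot\frac13$ in the urn of \cite{BKS}.

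\begin{proof}[Proof of Proposition~\ref{prop:dilog}]
Write the counts as $(x,y,z,w)$. We prove the claim even if equality is required only for large counts off the zero set of a nonzero polynomial. Let $L(r,s)=\sum_{t=1}^r(H_{s+t}-H_s)/t$, so that $J=L(M-1,w)-L(z-1,w)$. We have
\[
L(r+1,s)-L(r,s)=\frac{H_{r+s+1}-H_s}{r+1},\qquad L(r,s+1)-L(r,s)=-\frac{H_{r+s+1}-H_{s+1}}{s+1}.
\]
Thus shifting $z$ by one, with $n$ fixed, changes $J$ by a harmonic expression. The second difference of $z(n-N-z)$ in $z$ is $-2$. So the coefficient in question, $(zw/n)\Delta_cW$, differs by a harmonic expression from
\[
-\frac{4xyzw}{n(N^3-N)}\,J.
\]
It suffices to show that $J$ is not a harmonic expression.

Take the counts to be $\lambda\xi$, where $\xi=(x,y,z,w)$ is now a positive rational vector and $\lambda\to\infty$ through values that give integers. Then $J$ is asymptotically a Riemann sum, with limit
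\[
I(\xi)=\int_{z/w}^{(x+y+z)/w}\frac{\log(1+v)}v\,dv.
\]
For $\xi$ outside a proper algebraic set, a harmonic expression has an asymptotic expansion in integer powers of $\lambda$ and nonnegative powers of $\log\lambda$. Its coefficients are polynomials in the numbers $\log\sum_{i\in S}\xi_i$ over the field $\mathbb C(\xi)$. If $J$ were a harmonic expression, then $I(\xi)$ would equal the constant term of this expansion on a dense set, and by continuity on an open set. Varying $x$ alone would then give an elementary antiderivative of $\log(1+v)/v$. This contradicts the classical fact that the dilogarithm is not an elementary function.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nonhol} (non-holonomicity)}

The idea is that the power of $n$ governing the absence of allele $j$ varies continuously with the composition of the sample. Such variable exponents are familiar from the boundary behavior of Wright--Fisher diffusions \cite{EM}, although we use no result from that theory. The strategy of disproving holonomicity through an asymptotic obstruction follows Flajolet, Gerhold and Salvy \cite{FGS}.

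Put $\nu=\theta(1-P_{jj})>0$, and put $b_i=\theta P_{ij}$ for $i\ne j$. Let $b_*$ and $b^*$ be the smallest and largest of the $b_i$. For a configuration with $n_j=0$, define
\[
\beta(\n)=\frac1n\sum_{i\ne j}b_in_i\in[b_*,b^*].
\]
Let $Z_{n,j}$ be the count of $j$ in $\bZ_n$. Summing \eqref{eq:rec} over configurations of size $n$ with $n_j=0$ gives
\[
(n-1+\theta)\alpha_n=(n-1)\alpha_{n-1}+\theta\alpha_n-\bbE[\beta(\bZ_n);Z_{n,j}=0]+\frac\nu n\,\bbP(Z_{n,j}=1).
\]
Indeed, the last three terms are $\theta$ times the probability that $j$ is absent after one further mutation is applied to $\bZ_n$. Deleting a random individual from a sample of size $n$ leaves a sample of size $n-1$, so $\bbP(Z_{n,j}=1)/n=\alpha_{n-1}-\alpha_n$. Therefore, for $n\ge2$,
\begin{equation}\label{eq:alpha}
(n-1+\nu)\alpha_{n-1}-(n-1+\nu+b_*)\alpha_n=\gamma_n,\qquad\gamma_n=\bbE[\beta(\bZ_n)-b_*;Z_{n,j}=0]\ge0.
\end{equation}
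If $b_*=b^*$, then $\gamma_n=0$ and $(\alpha_n)$ is holonomic. For the converse, we need a lower bound on $\gamma_n$.

\begin{proposition}\label{prop:lower}
If $0<4\delta<b^*-b_*$, then there is $c_\delta>0$ such that $\gamma_n\ge c_\delta n^{-b_*-5\delta}$ for all large $n$.
\end{proposition}

\begin{proof}
The implied constants in this proof depend only on $\theta$. Let $\mathcal E_r$ be the event that stage $r$ of the urn has at most one mutation and creates no ball of allele $j$. If $Z_{r-1,j}=0$, then, writing $\beta_{r-1}=\beta(\bZ_{r-1})$,
\begin{equation}\label{eq:survive}
\bbP(\mathcal E_r\mid\bZ_{r-1})=(1-\mu_r)\Big[1+\mu_r\Big(1-\frac{\beta_{r-1}}\theta\Big)\Big]=1-\frac{\beta_{r-1}}r+O(r^{-2}).
\end{equation}
Here we used that duplication preserves the expected allele proportions.

For each large $m$, mixing two alleles that attain $b_*$ and $b^*$ gives a configuration $\m$ of size $m$ with $m_j=0$ and $|\beta(\m)-b_*-3\delta|\le\delta$. Let $\widetilde\bbP$ be the law of the Markov chain that starts from $\bZ_m=\m$ and whose transition at each stage $r>m$ is that of the urn conditioned on $\mathcal E_r$.

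Under $\widetilde\bbP$, we have $|\beta_r-\beta_{r-1}|\le2\theta/r$. Given the past, a mutation occurs at stage $r$ with probability $O(1/r)$. Given also that no mutation occurs, the duplicated ball is uniform and the increment has mean zero. Hence the increment has conditional mean $O(r^{-2})$ and conditional variance $O(r^{-2})$. So $\beta_r-\beta_m$ is the sum of a drift bounded by $O(1/m)$ and a martingale of variance $O(1/m)$. By Doob's maximal inequality, we can fix $m$ so large that
\[
\widetilde\bbP\big(b_*+\delta\le\beta_r\le b_*+5\delta\text{ for all }r\ge m\big)\ge\tfrac12.
\]
Undoing the conditioning and applying \eqref{eq:survive}, we obtain, for $m$ large enough and all $n>m$,
\begin{align*}
\gamma_n&\ge p(\m)\,\widetilde\bbE\Big[(\beta_n-b_*)\prod_{r=m+1}^n\bbP(\mathcal E_r\mid\bZ_{r-1})\Big]\\
&\ge\frac{\delta\,p(\m)}2\prod_{r=m+1}^n\Big(1-\frac{b_*+5\delta}r-O(r^{-2})\Big)\ge c_\delta n^{-b_*-5\delta}.
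\end{align*}
The constant is positive because $p(\m)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonhol}]
Suppose that $b_*<b^*$. Let $\rho_n=\rise{\nu+b_*}{n}/\rise{\nu}{n}$, which is asymptotic to a positive multiple of $n^{b_*}$. By \eqref{eq:alpha},
\[
d_n:=\rho_{n-1}\alpha_{n-1}-\rho_n\alpha_n=\frac{\rho_{n-1}\gamma_n}{n-1+\nu}\ge0.
\]
The sum of the $d_n$ telescopes and is at most $\rho_1\alpha_1$. Proposition~\ref{prop:lower} shows that $n^{1+\delta}d_n\to\infty$ for every $\delta>0$. By Fact~\ref{fact:hol}, $(d_n)$ is not holonomic. Holonomic sequences are closed under shifts, sums and termwise products, and $(\rho_n)$ is holonomic. Hence $(\alpha_n)$ is not holonomic.

For the last assertion, we use two closure properties due to Lipshitz \cite{Lip88,Lip89}. The termwise product of holonomic arrays is holonomic, and holonomic generating functions remain so under algebraic substitutions that are defined as formal power series. The multinomial coefficients have the rational generating function $(1-\sum_iy_i)^{-1}$. So if $q$ is holonomic, then so is $p$. Setting $y_j=0$ and $y_i=z$ for $i\ne j$ in $\sum_{\n}p(\n)\by^{\n}$ gives $\sum_n\alpha_nz^n$. So if $p$ is holonomic, then $(\alpha_n)$ is holonomic for every $j$, and $\bfP$ is parent-independent.
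\end{proof}

\section{Accuracy of the leading order term}\label{sec:accuracy}

Let $\mathrm{Err}(\n)=|q(\n)-\theta^{\kappa(\n)}Q(\n)|/q(\n)$. Following \cite{BKS}, let $\mathrm{AvgErr}(n)$ be its mean under $p$, and let $\mathrm{WorstErr}(n)$ be its maximum, over samples of size $n$. Bhaskar, Kamm and Song computed these quantities for a nucleotide matrix with positive off-diagonal entries. They observed that both grow slowly with $n$ and stay within a small factor of each other. Burden and Griffiths \cite{BG} noted that the first order approximation requires $\theta\log n$ to be small. The following result determines the order of both errors.

\begin{theorem}\label{thm:error}
Suppose that $P_{ij}>0$ for all $i\ne j$. There are constants $c,C>0$, depending only on $\bfP$, such that whenever $n\ge2$ and $0<\theta H_n\le c$,
\[
c\,\theta H_n\le\mathrm{AvgErr}(n)\le\mathrm{WorstErr}(n)\le C\,\theta H_n.
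\]
\end{theorem}

\begin{proof}
Assume that $2K\theta H_n\le1$. All implied constants depend only on $\bfP$. Put $d=|\On|$, so that $\kappa(\n)=d-1$. Consider an urn history up to stage $n$, including the choices of balls. Suppose that it starts from allele $i_0$ and has mutations $j_r\to i_r$ at stages $m_r$, for $1\le r\le k$. Its probability is
\begin{equation}\label{eq:hist}
\pi_{i_0}\prod_{m=2}^n\frac1{m-1+\theta}\prod_{r=1}^k\frac{\theta P_{j_ri_r}}{m_r(m_r-1+\theta)}.
\end{equation}
The ratio of \eqref{eq:hist} to its leading term in $\theta$ lies between $e^{-\theta(H_n+k)}$ and $1$. Write $q(\n)=q'+q''$, where $q'$ is the contribution of histories with $k=d-1$ and $q''$ is that of histories with $k\ge d$. Then
\begin{equation}\label{eq:pars}
q'=\theta^{d-1}Q(\n)\,\big(1+O(\theta H_n)\big).
\end{equation}

We compare with the PIM model in which all transition probabilities are $1/K$ and the mutation rate is $2K\theta$. Bars denote quantities in this model. Wright's formula gives
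\[
\bar q(\n)=\frac{\prod_i\rise{2\theta}{n_i}}{\rise{2K\theta}{n}}=\frac{(2\theta)^{d-1}}K\Lambda(\n)\,\big(1+O(\theta H_n)\big).
\]
Hence $\bar Q(\n)=K^{-d}\Lambda(\n)$. Subtracting \eqref{eq:pars} for this model, we get $\bar q''=O(\theta^dH_n\Lambda(\n))$.

Each mutation factor in \eqref{eq:hist} is at most its barred counterpart, because $2K\theta\le1$. The product of the other factors is at most $Ke^{2K\theta H_n}\le Ke$ times its counterpart. Thus $q''=O(\theta^dH_n\Lambda(\n))$. In a history with $d-1$ mutations, every mutation changes the allele. Comparing the leading terms of \eqref{eq:hist} in the two models gives
\[
Q(\n)\ge\Big(\min_i\pi_i\Big)\Big(\min_{i\ne j}P_{ij}\Big)^{d-1}\bar Q(\n).
\]
It follows that $q(\n)=\theta^{d-1}Q(\n)(1+O(\theta H_n))$ uniformly in $\n$. This proves the upper bound for small $c$.

For the lower bound, the samples $n\e_i$ contribute at least $\sum_i(\pi_i-p(n\e_i))$ to $\mathrm{AvgErr}(n)$. This is the probability that the sample has more than one allele. For small $c$, the estimate just proved gives $p(\n)\ge\theta p_1(\n)/2$ whenever $|\On|=2$. Summing over these samples yields
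\[
\mathrm{AvgErr}(n)\ge\frac\theta2H_{n-1}\sum_{i\ne j}\pi_iP_{ij}.\qedhere
\]
\end{proof}

\section*{Appendix}

We collect two facts about the kernel $G_N$ and one about holonomic sequences.

\begin{fact}\label{fact:green}
Let $N\ge2$.

{\rm(a)} The equations $-l(N-l)\Delta\phi(l)=f(l)$ for $1\le l<N$, with $\phi(0)$ given and $\phi(N)=0$, have the unique solution
\[
\phi(l)=\Big(1-\frac lN\Big)\phi(0)+\sum_{l'=1}^{N-1}G_N(l,l')f(l').
\]

{\rm(b)} For any function $\phi$ on $\{0,\dots,N\}$ and $1\le l'<N$,
\[
\sum_{l=1}^{N-1}G_N(l,l')\,\Delta\phi(l)=\frac{\phi(0)}{l'N}-\frac{\phi(l')}{l'(N-l')}+\frac{\phi(N)}{N(N-l')}.
\]
\end{fact}

\begin{proof}
The function $l\mapsto G_N(l,l')$ is piecewise linear on $\mathbb Z$. Its second difference vanishes except at $0$, $l'$ and $N$, where it equals $1/(l'N)$, $-1/(l'(N-l'))$ and $1/(N(N-l'))$, respectively. This shows that the function in (a) is a solution. It is unique because an affine function that vanishes at $0$ and $N$ is zero. Summing by parts twice gives (b).
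\end{proof}

\begin{fact}\label{fact:omega}
The function $\omega$ defined in \eqref{eq:omega} satisfies \eqref{eq:omega2} and \eqref{eq:series}.
\end{fact}

\begin{proof}
The function $\phi(l)=-(n-l)(H_n-H_{n-l})$ has $\phi(0)=0$, $\phi(l)=-lg(l)$ for $l\ge1$, and $\Delta\phi(l)=1/(n-l)$. So \eqref{eq:omega2} follows from Fact~\ref{fact:green}(b).

For \eqref{eq:series}, we claim that for integers $t\ge N>l'\ge1$,
\[
\sum_{l=1}^{N-1}\frac{G_N(l,l')}{t-l}=\sum_{u>t}\frac{u-t}{u(u-N)}\cdot\frac1{u-l'}.
\]
For $t>N$, the second difference in $t$ of the right-hand side is $1/(t(t-l')(t-N))$. The same holds for the left-hand side, by Fact~\ref{fact:green}(b) with $\phi(l)=1/(t-l)$. So the two sides differ by an affine function of $t\ge N$. Both tend to zero as $t\to\infty$, which proves the claim. Applying it to the sums over $l_{k-1},\dots,l_1$ in \eqref{eq:omega}, in that order, gives \eqref{eq:series}.
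\end{proof}

The last fact relies on the structure theorem for singularities of linear differential equations with polynomial coefficients \cite[Theorem 19.1]{Was}, in the form given in \cite[Theorem 2]{FGS}. Let $\zeta$ be the local coordinate at a singular point. Every sector with vertex at that point contains a subsector in which there is a basis of solutions with asymptotic expansions
\begin{equation}\label{eq:structure}
e^{R(\zeta)}\,\zeta^{a}\sum_{i\ge0}C_i(\log\zeta)\,\zeta^{is}\qquad(\zeta\to0),
\end{equation}
and these formal expansions are linearly independent. Here $R$ is a polynomial in a negative fractional power of $\zeta$, $a$ is complex, $s$ is a positive rational, and the $C_i$ are polynomials of bounded degree. We normalize $R$ to have no constant term. The same statement holds trivially at a nonsingular point.

\begin{fact}\label{fact:hol}
Suppose that $d_n\ge0$, that $\sum_nd_n<\infty$, and that $n^{1+\delta}d_n\to\infty$ for every $\delta>0$. Then $(d_n)$ is not holonomic.
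\end{fact}

\begin{proof}
The function $Y(z)=\sum_nd_n(1-z^n)$ is continuous on the closed unit disc, and $Y(1)=0$. For $|z|<1$,
\[
|Y(z)|\ge\operatorname{Re}Y(z)\ge\sum_nd_n(1-|z|^n)\ge(1-e^{-1})\sum_{n\ge1/(1-|z|)}d_n.
\]
Put $\zeta=1-z$ and $t=|\zeta|$. Along every ray with $|\arg\zeta|<\pi/2$, it follows that as $t\to0$,
\begin{equation}\label{eq:slow}
Y\to0,\qquad t^{-\delta}|Y|\to\infty\quad\text{for every }\delta>0.
\end{equation}

Suppose that $(d_n)$ is holonomic. In a subsector of $|\arg\zeta|<\pi/4$, the function $Y$ is then a nontrivial linear combination of solutions of the form \eqref{eq:structure}. Group the solutions that occur according to $R$. By linear independence, each group has a nonzero formal expansion. In this expansion, select the exponents of $\zeta$ with smallest real part, and among them the highest power of the logarithm. Along any ray in the subsector, the group then equals
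\begin{equation}\label{eq:group}
e^{R(\zeta)}\,t^{\sigma}\,|\log t|^k\,\big(\tau(\log t)+o(1)\big).
\end{equation}
Here $\sigma$ is real, $k\ge0$ is an integer, and $\tau$ is a nonzero finite combination of exponentials with distinct purely imaginary exponents. Such a function $\tau$ is bounded. It has positive mean square, so it does not tend to zero.

Choose the ray so that, for any two distinct members $R,R'$ of the finite set consisting of $0$ and the polynomials that occur, $|\operatorname{Re}(R-R')|$ grows like a negative power of $t$. This excludes only finitely many directions. On the chosen ray, one group dominates all the others, so $Y$ itself has the form \eqref{eq:group}. If $\operatorname{Re}R\to+\infty$, or if $R=0$ and $\sigma\le0$, then $Y$ does not tend to zero. In all remaining cases, $Y=O(t^\delta)$ for some $\delta>0$. Either conclusion contradicts \eqref{eq:slow}.
\end{proof}

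\begin{thebibliography}{99}

\bibitem{BKS} Bhaskar, A., Kamm, J. A. and Song, Y. S. (2012). Approximate sampling formulae for general finite-alleles models of mutation. \emph{Adv. Appl. Probab.} \textbf{44}, 408--428. arXiv:1109.2386.

\bibitem{BG} Burden, C. J. and Griffiths, R. C. (2019). The stationary distribution of a sample from the Wright--Fisher diffusion model with general small mutation rates. \emph{J. Math. Biol.} \textbf{78}, 1211--1224. arXiv:1802.07875.

\bibitem{BT} Burden, C. J. and Tang, Y. (2016). An approximate stationary solution for multi-allele neutral diffusion with low mutation rates. \emph{Theor. Popul. Biol.} \textbf{112}, 22--32.

\bibitem{EM} Epstein, C. L. and Mazzeo, R. (2016). Harnack inequalities and heat kernel estimates for degenerate diffusion operators arising in population biology. \emph{Appl. Math. Res. Express} \textbf{2016}, 217--280.

\bibitem{Ewe72} Ewens, W. J. (1972). The sampling theory of selectively neutral alleles. \emph{Theor. Popul. Biol.} \textbf{3}, 87--112.

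\bibitem{Ewe04} Ewens, W. J. (2004). \emph{Mathematical Population Genetics I}, 2nd edn. Springer, New York.

\bibitem{FH} Favero, M. and Hult, H. (2022). Asymptotic behaviour of sampling and transition probabilities in coalescent models under selection and parent dependent mutations. \emph{Electron. Commun. Probab.} \textbf{27}, no. 32.

\bibitem{FGS} Flajolet, P., Gerhold, S. and Salvy, B. (2005). On the non-holonomic character of logarithms, powers, and the $n$th prime function. \emph{Electron. J. Combin.} \textbf{11}(2), A2.

\bibitem{GT} Griffiths, R. C. and Tavar\'e, S. (1994). Simulating probability distributions in the coalescent. \emph{Theor. Popul. Biol.} \textbf{46}, 131--159.

\bibitem{JMS} Jenkins, P. A., Mueller, J. W. and Song, Y. S. (2014). General triallelic frequency spectrum under demographic models with variable population size. \emph{Genetics} \textbf{196}, 295--311.

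\bibitem{JS} Jenkins, P. A. and Song, Y. S. (2011). The effect of recurrent mutation on the frequency spectrum of a segregating site and the age of an allele. \emph{Theor. Popul. Biol.} \textbf{80}, 158--173.

\bibitem{Kin} Kingman, J. F. C. (1982). The coalescent. \emph{Stochastic Process. Appl.} \textbf{13}, 235--248.

\bibitem{Lip88} Lipshitz, L. (1988). The diagonal of a D-finite power series is D-finite. \emph{J. Algebra} \textbf{113}, 373--378.

\bibitem{Lip89} Lipshitz, L. (1989). D-finite power series. \emph{J. Algebra} \textbf{122}, 353--373.

\bibitem{SH} Schrempf, D. and Hobolth, A. (2017). An alternative derivation of the stationary distribution of the multivariate neutral Wright--Fisher model for low mutation rates with a view to mutation rate estimation from site frequency data. \emph{Theor. Popul. Biol.} \textbf{114}, 88--94.

\bibitem{SD} Stephens, M. and Donnelly, P. (2000). Inference in molecular population genetics. \emph{J. R. Statist. Soc. B} \textbf{62}, 605--655.

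\bibitem{Was} Wasow, W. (1987). \emph{Asymptotic Expansions for Ordinary Differential Equations}. Dover, New York.

\bibitem{WZ} Wilf, H. S. and Zeilberger, D. (1992). An algorithmic proof theory for hypergeometric (ordinary and ``$q$'') multisum/integral identities. \emph{Invent. Math.} \textbf{108}, 575--633.

\bibitem{Wri} Wright, S. (1949). Adaptation and selection. In \emph{Genetics, Paleontology and Evolution}, eds G. L. Jepsen, E. Mayr and G. G. Simpson. Princeton University Press, pp. 365--389.

\end{thebibliography}

\end{document}
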